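# Sharp asymptotics for the proportion of permutations that power to a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasby, Praeger and Unger proved that the proportion of elements of $S_n$ having no power that is a cycle of prime length between $\log n$ and $(\log n)^{\log\log n}$ is at most $5/\log\log n$, with $7$ in place of $5$ for $A_n$. We replace these bounds by an asymptotic formula. It holds in both groups, uniformly for every set of primes, with optimal relative error $O(1/\log n)$. In particular the true constant is $1$, and the proportion of elements that power to no prime cycle is $(\log\log n+\gamma+o(1))/\log n$. We also treat cycles of arbitrary length, and show that the proportion of elements that power to no cycle at all is $n^{-(e^{-\gamma}+o(1))/\log\log n}$.

## 1. Introduction

Throughout, $G\in\{A_n,S_n\}$, the letters $p,q$ denote primes, $\gamma$ is Euler's constant, and
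$$L=\log n,\qquad \ell=\log\log n .$$
We assume that $n$ is sufficiently large. All implied constants are absolute. For a set $\mathcal K$ of integers in $[2,n]$, put
$$Q_G(\mathcal K)=\frac1{|G|}\,\#\{g\in G:\text{ no power of $g$ is a $k$-cycle with }k\in\mathcal K\}.$$
An interval used as the argument of $Q_G$ stands for the set of integers it contains.

By Jordan's theorem, a primitive group of degree $n$ that contains a $p$-cycle with $p\le n-3$ contains $A_n$. Jones [10, Corollary 1.3] removed the primality hypothesis. So for $\mathcal K\subseteq[2,n-3]$, the quantity $Q_G(\mathcal K)$ is the failure probability of a one-element test for recognising $A_n$ and $S_n$.

### Previous results

Building on Erdős and Turán [6], Dixon [5] showed that almost all permutations power to a prime cycle. Unger [12] proved
$$Q_G(\{p\le n\})\ll \ell/L .$$
The main theorem of Glasby, Praeger and Unger [9, Theorem 1] is
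$$Q_G(\{p: L<p<L^{\ell}\})\le c/\ell,\qquad c=5\text{ for }S_n,\quad c=7\text{ for }A_n. \tag{GPU}$$
They also made Unger's bound explicit [9, Theorem 10]:
$$Q_G(\{p\le n-3\})\le \bigl(4.58\,|S_n:G|+0.17\bigr)\frac{\ell}{\log(n-3)} .$$
In 2026, Bellotti and Trudgian [2] sharpened the explicit estimates of [9] and proved $Q_{S_n}(\{p\le n-3\})<2/3$ for all $n\ge8$, settling a conjecture from [9]. These are all upper bounds. I know of no earlier asymptotic formula for these proportions.

To my recollection, the use of cycles of composite length goes back to Bovey and Williamson [4], who obtained the error term $\exp(-\sqrt{\log n})$ in Dixon's theorem on random generation. Bovey's later improvement [3] concerns powers of small support, which need not be cycles.

### New results

**Theorem 1.** *Uniformly for all sets $\mathcal P$ of primes not exceeding $n$,*
$$Q_G(\mathcal P)=\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr)e^{-\mu},\qquad\text{where}\quad \mu=\sum_{p\in\mathcal P}\frac1{p\,n^{1/p}} .$$

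The error term is best possible (Remark 8).

**Corollary 2.** *Let $\kappa=\int_0^1(1-e^{-s})\,ds/s=0.7965\ldots$*

*(a) We have*
$$Q_G(\{p:L<p<L^\ell\})=\frac1\ell+\frac{\kappa}{\ell^2}+O\Bigl(\frac1{\ell^3}\Bigr).$$
*Hence, for either group, the inequality in* (GPU) *holds for all large $n$ if and only if $c>1$.*

*(b) Uniformly for $L^2\le x\le n$,*
$$Q_G(\{p\le x\})=\frac{\ell+\gamma+O(1/\ell)}{\log x}.$$

*(c) For sets $\mathcal P_n$ of primes at most $n$, we have $Q_G(\mathcal P_n)\to0$ if and only if $\sum_{p\in\mathcal P_n,\ p>L}1/p\to\infty$. For fixed $u\ge1$, we have $Q_G(\{p\le L^u\})\to1/u$.*

*(d) Let $N$ be the number of $p\in\mathcal P$ for which a uniform $g\in G$ powers to a $p$-cycle. Uniformly for $0\le z\le1$,*
$$\mathbb E z^N=(1+O(1/L))\,e^{(z-1)\mu}.$$

Allowing composite lengths makes the failure probability much smaller. Let $\omega$ be Buchstab's function: the continuous function with $v\omega(v)=1$ on $[1,2]$ and $(v\omega(v))'=\omega(v-1)$ for $v>2$.

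**Theorem 3.** *Let $L\le x\le n$ and write $x=L^u$. Let $\mathcal K$ be either $[2,x]$ or $(L,x]$. Then, uniformly,*
$$Q_G(\mathcal K)=\exp\Bigl(-\int_1^u\omega(v)\,dv+O\Bigl(\frac u\ell\Bigr)\Bigr).$$

For fixed $u$, this gives the limit law of the length of the shortest cycle among the powers of a random permutation. It is standard that $0<\omega\le1$ and $\int_1^u\omega=e^{-\gamma}u+O(1)$ [11, Chapter III.6]. Therefore
$$Q_G\bigl((L,L^\ell]\bigr)\asymp(\log n)^{-e^{-\gamma}},\qquad 
Q_G([2,n])=\exp\Bigl(-e^{-\gamma}\frac{\log n}{\log\log n}+O\Bigl(\frac{\log n}{(\log\log n)^2}\Bigr)\Bigr).$$
The second formula also holds for $[2,n-3]$.

The implied constants are not computed here, so these results do not replace the numerical bounds of [2, 9] for small $n$.

## 2. Preliminaries

### Cycle types

A *type* is a finite multiset $\lambda$ of positive integers, called its *parts*. Let $c_k(\lambda)$ be the multiplicity of $k$, and let $|\lambda|$ be the sum of the parts. Write $\alpha+\beta$ for the union of two types, with multiplicities added. Put
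$$w(\lambda)=\prod_k\frac1{k^{c_k(\lambda)}\,c_k(\lambda)!},\qquad H(A)=\sum_{k\in A}\frac1k,\qquad H_m=\sum_{k\le m}\frac1k.$$

The type of a permutation is the multiset of its cycle lengths, including fixed points. Let $\mathbb P_m$ and $\mathbb P_G$ be the laws of the type of a uniform element of $S_m$ and of $G$. Cauchy's formula says that $\mathbb P_m(\lambda)=w(\lambda)$ when $|\lambda|=m$. Clearly $\mathbb P_G\le2\mathbb P_n$.

Call a part $k\ge2$ *isolated* if it occurs once and is coprime to every other part. A permutation powers to a $k$-cycle if and only if $k$ is an isolated part of its type. Necessity is [9, Lemma 3]. For sufficiency, raise the permutation to the least common multiple of its other cycle lengths.

Let $\Lambda_1,\dots,\Lambda_r$ be types of total size $\sigma\le m$, and let $\mathcal E$ be a set of types. For uniform $g\in S_m$, count the ways to choose disjoint sets of cycles of types $\Lambda_1,\dots,\Lambda_r$ so that the remaining cycles have type in $\mathcal E$. The expected number of ways is
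$$w(\Lambda_1)\cdots w(\Lambda_r)\,\mathbb P_{m-\sigma}(\mathcal E). \tag{1}$$
To see this, choose the $r$ underlying sets of points and apply Cauchy's formula on each.

We use the following bound [9, Proposition 6]:
$$\mathbb P_m(\text{no part lies in }A)\le e^{\gamma-H(A)}\qquad\text{for }A\subseteq\{1,\dots,m\}. \tag{2}$$
For $m\ge n^{1/3}$, the multiples of a prime $p$ satisfy
$$H(\{k\le m:p\mid k\})\ge\frac{\log(m/p)}p\ge\frac L{3p}-1. \tag{3}$$

### Sums over primes

Chebyshev's bound $\pi(t)\ll t/\log t$ and partial summation give
$$\sum_{p>t}\frac1{p^2}\ll\frac1{t\log t},\qquad \sum_{p>t}\frac{\log p}{p^2}\ll\frac1t\qquad(t\ge2). \tag{4}$$
Using also $e^{-L/(3p)}\ll(p/L)^2$ for $p\le L$, we obtain
$$\sum_p\frac{\log p}{p^2}\,e^{-L/(3p)}\ll\frac1L,\qquad \sum_{p\le L}\frac{e^{-L/(3p)}}{p\log p}\ll\frac1{\ell^2}. \tag{5}$$
Since $n^{-1/p}=e^{-L/p}=1+O(L/p)$, estimates (4) and (5) imply
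$$\mu=\sum_{p\in\mathcal P,\ p>L}\frac1p+O(1/\ell). \tag{6}$$

### A transfer lemma

Let $Z$ be the random type with $Z_k$ parts equal to $k$ for $1\le k\le n$, where the $Z_k$ are independent Poisson variables with means $1/k$.

A *splitting* is a pair $(\alpha,\beta)$ of random types, with all parts at most $n$, such that $m=|\alpha|$ satisfies the following conditions.

* **(S1)** $m\le n$, and $\mathbb P(m=j)\le2/n$ for every $j$.
* **(S2)** $\mathbb E\,c_k(\beta)\le2/n$ for every $k$.
* **(S3)** Conditionally on $(m,\beta)$, the type $\alpha$ has law $\mathbb P_m$.

**Lemma 4.** *Let $\mathcal E$ be a set of types. Suppose that, for every splitting, the probability that exactly one of $\alpha$ and $\alpha+\beta$ lies in $\mathcal E$ is at most $\varepsilon$. Then*
$$|\mathbb P_G(\mathcal E)-\mathbb P(Z\in\mathcal E)|\le5\varepsilon .$$

*Proof.* We use the Feller coupling [1]. Let $\xi_1,\xi_2,\dots$ be independent Bernoulli variables with $\mathbb P(\xi_i=1)=1/i$. A *gap* is the distance between two consecutive ones. The coupling has two properties:

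* the gaps of the word $\xi_1\cdots\xi_j1$ form a type with law $\mathbb P_j$;
* the numbers of gaps of lengths $k=1,2,\dots$ in the infinite word are independent Poisson variables with means $1/k$.

Let $m+1$ be the position of the last one in $\xi_1\cdots\xi_n$, and let $\alpha$ consist of the gaps up to that position. Then $m=|\alpha|$ is uniform on $\{0,\dots,n-1\}$. Let $\beta_1=\{n-m\}$. Let $\beta_2$ consist of the gaps of the infinite word that have length at most $n$ and end after position $n$. Then $\alpha+\beta_1$ has law $\mathbb P_n$, and $\alpha+\beta_2$ has the law of $Z$.

Both pairs satisfy (S3), because the event that $m=j$ and $\beta_1,\beta_2$ take given values depends only on the $\xi_i$ with $i>j$. Condition (S2) is clear for $\beta_1$.

For $\beta_2$, the first one after position $n$ is at position $i$ with probability $n/(i(i-1))\le1/n$, independently of $m$. So the gap starting at $m+1$ has length $k$ with probability at most $1/n$. The expected number of gaps of length $k$ starting after $n$ is
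$$\sum_{i>n}\frac1{(i+k-1)(i+k)}=\frac1{n+k}.$$
Thus both pairs are splittings, and $|\mathbb P_n(\mathcal E)-\mathbb P(Z\in\mathcal E)|\le2\varepsilon$.

To treat $A_n$ we use a third splitting. For uniform $g\in S_n$, let $\beta$ be the type of the cycles meeting $\{1,2\}$, and let $\alpha$ be the type of the other cycles. Condition (S3) is clear. Condition (S2) holds because the cycle through a given point has uniformly distributed length. On a set of size $s$ containing $1$ and $2$, exactly $2(s-1)!$ permutations have every cycle meeting $\{1,2\}$. Hence
$$\mathbb P(m=n-s)=\frac{2(s-1)}{n(n-1)}\le\frac2n,$$
which is (S1).

The involution $g\mapsto g\cdot(1\,2)$ preserves $\alpha$ and reverses parity. So conditioning on $g\in A_n$ leaves the law of $\alpha$ unchanged. This conditioning at most doubles the probability of any event. Therefore $|\mathbb P_{A_n}(\mathcal E)-\mathbb P_n(\mathcal E)|\le2\varepsilon+\varepsilon$. ∎

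## 3. Prime lengths

Fix $\mathcal P$, and call a type *bad* if it has no isolated part in $\mathcal P$. Then $Q_G(\mathcal P)=\mathbb P_G(\text{bad})$. Mertens' theorem gives $\mu\le\ell+O(1)$, so
$$L^{-2}\ll e^{-\mu}/L. \tag{7}$$

**Lemma 5.** $\mathbb P(Z\text{ is bad})=(1+O(1/L))\,e^{-\mu}$.

*Proof.* In this proof, sums over primes are restricted to $\mathcal P$. Let $X_p$ be the indicator of the event that $Z_{jp}=0$ for all $2\le j\le n/p$. Then $p$ is isolated exactly when $Z_p=1$ and $X_p=1$.

The $X_p$ depend only on the $Z_k$ with $k$ composite. Conditioning on those variables gives
$$\mathbb P(Z\text{ is bad})=\mathbb Ee^{-Y},\qquad Y=\sum_pb_pX_p,\qquad b_p=-\log\Bigl(1-\frac{e^{-1/p}}p\Bigr)=\frac1p+O\Bigl(\frac1{p^2}\Bigr).$$
We have
$$\mathbb EX_p=\exp\Bigl(-\frac{H_{\lfloor n/p\rfloor}-1}p\Bigr)=\exp\Bigl(-\frac Lp+\frac{\log p+O(1)}p\Bigr). \tag{8}$$
Hence $\mathbb EY=\mu+O(1/L)$, by (5).

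For $p\ne q$, the indices involved in both $X_p$ and $X_q$ are the multiples of $pq$. Therefore
$$0\le\operatorname{Cov}(X_p,X_q)=\mathbb E(X_pX_q)\bigl(1-e^{-H_{\lfloor n/(pq)\rfloor}/(pq)}\bigr)\le\frac{H_n}{pq}\sqrt{\mathbb EX_p\,\mathbb EX_q}.$$
By (5) and (8),
$$\operatorname{Var}Y\ll\sum_p\frac{e^{-L/p}}{p^2}+L\Bigl(\sum_p\frac{e^{-L/(2p)}}{p^2}\Bigr)^2\ll\frac1L. \tag{9}$$

Put $V=\mathbb EY-Y$. Then
$$V\le\sum_{p\le L^3}b_p\,\mathbb EX_p+\sum_{p>L^3}b_p(1-X_p).$$
The first sum is $O(1)$, by (5), (8) and Mertens' theorem. The second is nonnegative and has mean $\ll\sum_{p>L^3}L/p^2\ll L^{-2}$. By Markov's inequality, $\mathbb P(V>C)\ll L^{-2}$ for an absolute constant $C>0$.

For $v\le C$ we have $e^v\le1+v+e^Cv^2$, and the right side is positive for all real $v$. Also $e^{-Y}\le1$. Together with Jensen's inequality, these facts give
$$e^{-\mathbb EY}\le\mathbb Ee^{-Y}\le e^{-\mathbb EY}\bigl(1+e^C\operatorname{Var}Y\bigr)+\mathbb P(V>C).$$
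The lemma follows from (7) and (9). ∎

The next lemma is the argument of [5, 9, 12]. It gives the right order of magnitude while using only primes above $L^3$.

**Lemma 6.** *For $n^{1/3}\le m\le n$,*
$$\mathbb P_m\bigl(\text{no isolated part lies in }\mathcal P\cap(L^3,n]\bigr)\ll e^{-\mu}.$$

*Proof.* Let $A=\mathcal P\cap(L^3,m]$. By (6) and Mertens' theorem, $H(A)\ge\mu-O(1)$. By (2), the probability that no part lies in $A$ is $O(e^{-\mu})$.

If some part $p\in A$ is not isolated, there are two distinct cycles of lengths $p$ and $jp$ for some $j\ge1$. By (1), this has probability at most $\sum_{p>L^3}H_n/p^2\ll L^{-2}$. Now use (7). ∎

**Lemma 7.** *For every splitting, the probability that exactly one of $\alpha$ and $\alpha+\beta$ is bad is $O(e^{-\mu}/L)$.*

*Proof.* By (S1) and (7), we may discard the event $m<\sqrt n$.

*Case 1: $\alpha$ is bad and $\alpha+\beta$ is not.* Then $\beta$ has a part in $\mathcal P$. By (S2), this has probability at most $2\pi(n)/n\ll1/L$. Given $(m,\beta)$, the probability that $\alpha$ is bad is $O(e^{-\mu})$, by (S3) and Lemma 6. So this case contributes $O(e^{-\mu}/L)$.

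*Case 2: $\alpha+\beta$ is bad and $\alpha$ is not.* Let $p$ be the largest element of $\mathcal P$ that is an isolated part of $\alpha$. Then $p$ divides a part of $\beta$. By (S2), a given prime $p$ divides a part of $\beta$ with probability at most $2/p$. By (S3), this case contributes at most $\sum_{p\in\mathcal P}2\theta_p/p$, where
$$\theta_p=\max_{\sqrt n\le m\le n}\mathbb P_m(p\text{ is the largest isolated part lying in }\mathcal P).$$

On the event defining $\theta_p$, deleting the part $p$ leaves a type with no multiple of $p$ and no isolated part in $\mathcal P\cap(p,n]$. If $p\le L^2$, then $m-p\ge n^{1/3}$. Put $y=L/(6\ell)$. Formula (1) gives
$$p\,\theta_p\ll\begin{cases}e^{-L/(3p)}\le L^{-2}&\text{if }p\le y,\text{ by (2) and (3)},\\ e^{-\mu}&\text{if }y<p\le L^2,\text{ by Lemma 6},\\ 1&\text{if }p>L^2.\end{cases}$$
Since $y\log y\asymp L$, estimates (4) and (7) yield
$$\sum_{p\in\mathcal P}\frac{\theta_p}p\ll\frac1{L^2}+\frac{e^{-\mu}}{y\log y}\ll\frac{e^{-\mu}}L .\qquad ∎$$

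**Proof of Theorem 1.** Combine Lemmas 4, 5 and 7. ∎

**Remark 8 (the error term is optimal).** Let $\mathcal P$ be the set of primes in $(L,2L]$. By (8),
$$\mathbb EY-\mu\asymp\sum_{p\in\mathcal P}\frac{\log p}{p^2}\asymp\frac1L .$$
Here $Y$ is bounded. By (4) and the first inequality in (9), $\operatorname{Var}Y\ll1/(L\ell)$. So $\mathbb Ee^{-Y}=e^{-\mathbb EY}(1+O(1/(L\ell)))$.

The two cases of Lemma 7 have total probability at most $2|\mathcal P|/n+\sum_{p\in\mathcal P}2/p^2\ll1/(L\ell)$. Lemma 4 now gives $1-e^{\mu}Q_G(\mathcal P)\asymp1/L$.

**Proof of Corollary 2.** By the prime number theorem with its classical error term,
$$\sum_{p\le t}\frac1p=\log\log t+\text{const}+O((\log t)^{-2}).$$
The function $e^{-L/t}$ is monotone and bounded. So for $\sqrt L\le a<b$, partial summation gives
$$\sum_{a<p\le b}\frac{e^{-L/p}}p=\int_a^b\frac{e^{-L/t}}{t\log t}\,dt+O(\ell^{-2}).$$
Primes $p\le\sqrt L$ contribute at most $\sqrt L\,e^{-\sqrt L}$.

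Substitute $t=L/s$, and use $1/(\ell-\log s)=1/\ell+O(|\log s|/\ell^2)$ for $0<s\le\sqrt L$. For $x\ge L^2$ we get
$$\sum_{L<p\le x}\frac{e^{-L/p}}p=\log\frac{\log x}\ell-\int_{L/x}^1\frac{1-e^{-s}}{s(\ell-\log s)}\,ds+O(\ell^{-2})=\log\frac{\log x}\ell-\frac\kappa\ell+O(\ell^{-2}).$$
In the same way,
$$\sum_{p\le L}\frac{e^{-L/p}}p=\frac1\ell\int_1^\infty\frac{e^{-s}}s\,ds+O(\ell^{-2})=\frac{\kappa-\gamma}\ell+O(\ell^{-2}),$$
by the classical identity $\gamma=\kappa-\int_1^\infty e^{-s}\,ds/s$.

Theorem 1 now gives (a), on taking $\log x=\ell^2$; omitting the endpoint $x$ changes $\mu$ by at most $1/x$. Adding the two displays gives (b). Part (c) follows from Theorem 1, (6) and Mertens' theorem.

For (d), form a random subset $\mathcal P'\subseteq\mathcal P$ by keeping each prime independently with probability $1-z$. Put $\mu_p=e^{-L/p}/p$. By the uniformity in Theorem 1,
$$\mathbb Ez^N=\mathbb E\,Q_G(\mathcal P')=(1+O(1/L))\prod_{p\in\mathcal P}\bigl(z+(1-z)e^{-\mu_p}\bigr).$$
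Each factor equals $\exp((z-1)\mu_p+O(\mu_p^2))$, and $\sum_p\mu_p^2\ll1/L$ by (5). ∎

## 4. Arbitrary lengths

We now prove Theorem 3. Recall that $x=L^u$, so $1\le u\le L/\ell$. Let $p(k)$ be the least prime factor of $k$, and put
$$\mathcal R=\{2\le k\le x:p(k)>L\},\qquad\mathcal N=\{2\le k\le x:p(k)\le L\},\qquad R=H(\mathcal R).$$
Call a part or a cycle *rough* if its length lies in $\mathcal R$.

Let $\Phi(t,y)$ count the positive integers up to $t$ with no prime factor at most $y$. We use the standard estimate [11, Chapter III.6]
$$\Phi(t,y)=\frac{t\,\omega(\log t/\log y)-y}{\log y}+O\Bigl(\frac t{(\log y)^2}\Bigr)\qquad(t\ge y\ge2).$$
By partial summation,
$$R=\frac{\Phi(x,L)}x-\frac1L+\int_L^x\frac{\Phi(t,L)}{t^2}\,dt=\int_1^u\omega(v)\,dv+O(u/\ell). \tag{10}$$
Since $\mathcal R\subseteq\mathcal K\subseteq[2,x]$, it suffices to prove
$$Q_G(\mathcal R)\le e^{-R+O(u/\ell)} \tag{11}$$
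and
$$Q_G([2,x])\ge e^{-R-O(u/\ell)}. \tag{12}$$

By (10), $R\le L/\ell+O(L/\ell^2)$. Hence
$$\exp\bigl(-2L/\ell+O(L/\ell^2)\bigr)\ll e^{-R}/L. \tag{13}$$
Put $x_1=ne^{-2L/\ell}$, and let $\mathcal A$ be the set of types with no rough part. In any splitting, $\beta$ has a rough part with probability at most $2x/n$. Also $\mathbb P(Z\in\mathcal A)=e^{-R}$. Lemma 4 and (13) therefore give
$$\mathbb P_G(\mathcal A)=(1+O(1/L))\,e^{-R}\qquad\text{for }x\le x_1. \tag{14}$$

### 4.1. The upper bound (11)

We may assume $x\le x_1$. Indeed, if $x>x_1$ then $u\asymp L/\ell$. Replacing $x$ by $x_1$ then does not decrease $Q_G(\mathcal R)$, and by (10) it changes $R$ by $O(L/\ell^2)=O(u/\ell)$.

Let $\mathcal F$ be the set of types that have a rough part but no isolated rough part. Then
$$Q_G(\mathcal R)=\mathbb P_G(\mathcal A)+\mathbb P_G(\mathcal F).$$
We bound $\mathbb P_n(\mathcal F)$ in three steps.

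**Step 1: covering by stars.** Suppose the type of $g$ lies in $\mathcal F$. Form a graph on the cycles of $g$, joining two cycles when their lengths are not coprime. Every rough cycle has a neighbour.

Choose an inclusion-minimal set of edges covering all the rough cycles. By minimality, each chosen edge has a rough endpoint that lies on no other chosen edge. So the chosen edges form a nonempty family of vertex-disjoint stars. Each star consists of a centre and at least one leaf, and all its leaves are rough. (For a single edge, designate a rough endpoint as the leaf.) No cycle outside the stars is rough.

**Step 2: the total weight of a star.** A *pattern* is a pair $s=(k,\Lambda)$, where $k\le n$ and $\Lambda$ is a nonempty type whose parts are rough and not coprime to $k$. Give it size $k+|\Lambda|$ and weight $\operatorname{wt}(s)=w(\Lambda)/k$. The patterns with centre $k$ have total weight
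$$\frac{e^{d(k)}-1}k,\qquad\text{where}\quad d(k)=\sum_{r\in\mathcal R,\ \gcd(r,k)>1}\frac1r .$$

Put $t=1+R$, so that $t\ll u$ and $t\le L$. Every $r$ in the last sum has the form $pr'$, with $p\mid k$, $p>L$ and $r'\in\mathcal R\cup\{1\}$. An integer $k\le n$ has at most $L/\ell$ prime factors exceeding $L$. Thus
$$d(k)\le t\sum_{p\mid k,\ p>L}\frac1p\le\frac t\ell\ll\frac u\ell. \tag{15}$$

In particular, $e^{d(k)}\le\prod_{p\mid k,\ p>L}(1+2t/p)$. Expand this product and use $\sum_{k\le n,\ a\mid k}1/k\le H_n/a$. By (4), the total weight $W$ of all patterns satisfies
$$W=\sum_{k\le n}\frac{e^{d(k)}-1}k\le H_n\Bigl(\prod_{p>L}\Bigl(1+\frac{2t}{p^2}\Bigr)-1\Bigr)\ll L\cdot\frac t{L\ell}\ll\frac u\ell. \tag{16}$$

**Step 3: counting.** The mean of $2^{\#\text{cycles}}$ on $S_n$ is $n+1$ (see, for example, [8]). So the probability of having more than $L^2$ cycles is at most $1/n$.

A family of $j$ stars can be ordered in $j!$ ways. Step 1 and formula (1) therefore give
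$$\mathbb P_n(\mathcal F)\le\frac1n+\sum_{j\ge1}\frac1{j!}\sum_{s_1,\dots,s_j}\operatorname{wt}(s_1)\cdots\operatorname{wt}(s_j)\,\mathbb P_{n-\sigma}(\mathcal A).$$
The inner sum runs over sequences of patterns of total size $\sigma\le n$, having at most $L^2$ centres and leaves altogether.

If $n-\sigma\ge x$, then $\mathbb P_{n-\sigma}(\mathcal A)\le e^{\gamma-R}$ by (2). These terms contribute at most $e^{\gamma-R}(e^W-1)$.

Now suppose $n-\sigma<x$. The leaves have total length at most $L^2x$, so the sum of the centres lies in $[n-2L^2x,\,n]$. Since $2L^2x\le n/2$, some centre $k$ is at least $n/(2L^2)$.

Choose the index of this centre, in one of $j$ ways, and fix the other $j-1$ patterns. There are then at most $3L^2x$ possible values of $k$. By (15), the patterns with any one such centre have total weight at most $2L^2e^{O(u/\ell)}/n$. So these terms contribute at most
$$\sum_{j\ge1}\frac{jW^{j-1}}{j!}\cdot\frac{6L^4x}n\,e^{O(u/\ell)}\le\exp\bigl(-2L/\ell+O(L/\ell^2)\bigr).$$

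By (13), we conclude that $\mathbb P_n(\mathcal F)\ll e^{-R}(e^W-1+1/L)$. Combine this with (14), (16) and $\mathbb P_G\le2\mathbb P_n$. For an absolute constant $C\ge1$,
$$Q_G(\mathcal R)\le e^{-R}\bigl(1+C(e^{Cu/\ell}-1)\bigr)\le e^{-R+C^2u/\ell},$$
where the last step is Bernoulli's inequality. This proves (11).

### 4.2. The lower bound (12)

By Mertens' theorem and (5),
$$\sum_{k\in\mathcal N}\frac{e^{-L/(3p(k))}}k\le\sum_{p\le L}\frac{e^{-L/(3p)}}p\prod_{p\le q\le x}\Bigl(1-\frac1q\Bigr)^{-1}\ll\log x\sum_{p\le L}\frac{e^{-L/(3p)}}{p\log p}\ll\frac u\ell. \tag{17}$$

**Small $u$.** Suppose $u\le\ell$, so that $x\le x_1\le n/2$. If a type in $\mathcal A$ has an isolated part $k\le x$, then $k\in\mathcal N$. The remaining parts then avoid both $\mathcal R$ and the multiples of $p(k)$, and these two sets are disjoint. By (1), (2), (3) and (17), the probability of this event is
$$\ll e^{-R}\sum_{k\in\mathcal N}\frac{e^{-L/(3p(k))}}k\ll e^{-R}\,\frac u\ell .$$
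With (14), this gives $Q_G([2,x])\ge e^{-R}(1-O(u/\ell))$. Hence (12) holds for $u\le\delta\ell$, where $\delta>0$ is a sufficiently small absolute constant.

**Large $u$.** Suppose $u>\delta\ell$. A constant factor can now be absorbed into $e^{-O(u/\ell)}$.

Put $M=\lfloor n/16\rfloor$, and let $Z'$ consist of the parts of $Z$ that lie in $[3,M]$. Let $\mathcal G$ be the set of types $\alpha$ such that:

* all parts lie in $[3,M]$, and $|\alpha|\le n/2$;
* every odd part that is at most $x$ shares a prime factor with some even part.

We claim that
$$\mathbb P(Z'\in\mathcal G)\gg e^{-R-O(u/\ell)}. \tag{18}$$

Reveal the even parts of $Z'$ first. Let $D$ be the set of odd integers in $[3,\min(x,M)]$ that are coprime to all of them. If $k\in D\cap\mathcal N$, then no part of $Z'$ is a multiple of $2p(k)$. For an odd prime $p\le L$, the probability that no part is a multiple of $2p$ is
$$\exp\bigl(-H_{\lfloor M/(2p)\rfloor}/(2p)\bigr)\le e^{-L/(3p)}.$$
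So (17) gives $\mathbb E\,H(D\cap\mathcal N)\le C_1u/\ell$ for an absolute constant $C_1$.

The sum of the even parts has mean at most $M$. By Markov's inequality, with probability at least $1/2$, the even parts sum to at most $n/4$ and
$$H(D)\le R+4C_1u/\ell .$$

Fix such even parts. The probability that no odd part lies in $D$ is $e^{-H(D)}$. Conditionally on this, the sum of the odd parts has mean at most $M$, so it is at most $n/4$ with probability at least $3/4$. This proves (18).

We now complete each $\alpha\in\mathcal G$ to a type $\lambda$ of size $n$. Completing by one long cycle is a standard device (compare [7]); here we also need to control parities. Adjoin to $\alpha$:

* $a\in\{0,1\}$ parts equal to $1$, chosen so that $n-|\alpha|-a$ is even;
* $b\in\{1,2\}$ parts equal to $2$, chosen so that the number of even parts of $\alpha$, plus $b+1$, is even;
* one even part $k_0=n-|\alpha|-a-2b$, which exceeds $M$.

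The type $\lambda$ has an even number of even parts, so it is the type of an even permutation. It has at least two even parts, so none of them is isolated. No odd part in $[3,x]$ is isolated, by the definition of $\mathcal G$.

The map $\alpha\mapsto\lambda$ is injective, and
$$w(\lambda)=\frac{w(\alpha)}{2^b\,b!\,k_0}\ge\frac{w(\alpha)}{8n}\gg e^{-(H_M-3/2)}\,w(\alpha)=\mathbb P(Z'=\alpha).$$
For either group, $\mathbb P_G(\lambda)\ge w(\lambda)$. Summing over $\alpha\in\mathcal G$ gives $Q_G([2,x])\gg\mathbb P(Z'\in\mathcal G)$. By (18), this proves (12) and completes the proof of Theorem 3. ∎
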